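\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prank}{P-rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{N}}

\begin{document}

\title[Fuchs' problem: small and large Sylow subgroups]{On Fuchs' problem for finitely generated abelian groups: Small and large Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

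\begin{abstract}
Fuchs' problem asks which groups are groups of units of commutative rings. Given a finite abelian group $T$ of even order, let $r(T)$ be the least $r$ for which $T\times\Z^r$ is the group of units of a ring whose torsion elements are nilpotent. Suppose that the Sylow $2$-subgroup of $T$ is cyclic of order $2^\varepsilon$, and let $\lambda_p$ be the order of $p$ modulo $2^\varepsilon$. Del Corso and Stefanello studied $r(T)$ when each odd Sylow $p$-subgroup is a $\lambda_p$-power or has Pr\"ufer rank less than $\lambda_p$.

We compute $r(T)$ explicitly with $\lambda_p(p-1)$ in place of this bound, and show that the formula fails at rank $\lambda_p(p-1)+1$. We also treat Sylow subgroups in which every cyclic factor has large multiplicity. Both results rest on a reduction to one prime at a time, which needs no assumption on the odd Sylow subgroups.
\end{abstract}

\maketitle

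\section{Introduction}

\subsection{Earlier work on groups of units}
In 1960 Fuchs asked for a description of the groups of units of commutative rings \cite[Problem 72]{Fuchs}. The answer is known for finite cyclic groups, by work of Gilmer \cite{Gilmer} and of Pearson and Schneider \cite{PS}, and for indecomposable abelian groups, by work of Chebolu and Lockridge \cite{CL}.

For finitely generated groups, an argument of \cite{PS} reduces the problem to finite rings and to \emph{TN rings}, that is, commutative rings of characteristic zero whose torsion elements are nilpotent. Del Corso and Dvornicich studied finite groups of units in these two classes \cite{DCDa,DCDb}, and Del Corso classified the finitely generated groups of units of torsion-free rings \cite{DC20}. By that classification, every finite abelian group $T$ of even order is the torsion subgroup of the group of units of a TN ring. What remains to be found is the least $r$ such that $T\times\Z^r$ is the group of units of a TN ring. We denote it by $r(T)$.

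The closest result to ours is the main theorem of Del Corso and Stefanello \cite[Theorem 6.9]{DCS}. It concerns groups whose Sylow $2$-subgroup $T_2$ is cyclic, of order $2^\varepsilon$. Let $\lambda_p$ be the order of the odd prime $p$ modulo $2^\varepsilon$. Their theorem assumes that each Sylow subgroup $T_p$ is the direct product of $\lambda_p$ copies of a group, or else has Pr\"ufer rank less than $\lambda_p$. Their results on radical rings hold in the wider range
\[
\Prank T_p<\lambda_p(p-1),
\]
where $T_p$ is called \emph{$\lambda_p$-small}. They point out that their computation of $r(T)$ does not extend to this range. There they obtain a criterion for $r(T)=0$ when $\varepsilon=2$ \cite[Proposition 6.14]{DCS}.

\subsection{The results of this paper}
We determine $r(T)$ in the whole small range. If $\varepsilon=1$, then $r(T)=0$ (see \cite{DCDb}), so let $\varepsilon\ge2$ and put $c(n)=2^{\varepsilon-2}\phi(n)-1$ for odd $n$. Write $T_p\cong\prod_{i=1}^n\Z/p^{a_i}\Z$ with $a_1\ge\dots\ge a_n\ge 1$, put $\lambda=\lambda_p$ and $s=\lfloor n/\lambda\rfloor$, and set
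\begin{equation}\label{eq:sigma}
\sigma(T_p)=\sum_{i\le\lambda s}\ \sum_{k=1}^{g_i}c(p^k)+\sum_{i>\lambda s}c(p^{a_i}),
\qquad g_i=a_i-a_{\lambda\lceil i/\lambda\rceil}.
\end{equation}
If all the odd Sylow subgroups are small, then
\[
r(T)=\sum_p\sigma(T_p)+2^{\varepsilon-2}-1,
\]
except in one explicitly described situation, where the term $2^{\varepsilon-2}-1$ is dropped (Theorem~\ref{thm:main}). For instance, if $p\equiv3\pmod4$ and $a\ge b\ge1$, then
\[
r(\Z/4\Z\times\Z/p^a\Z\times\Z/p^b\Z)=p^{a-b}-1-(a-b).
\]

As in \cite{DCS}, we regard the group of units of a TN ring $A$ as an extension of $(A/\n)^*$ by $1+\n$, where $\n$ is the torsion ideal. The double sum in \eqref{eq:sigma} vanishes for the groups considered there. It is the cost, in rank, of making this extension non-split. We bound it from below by a pigeonhole argument on the base $p$ digits of the values of characters.

The formula cannot hold for all $T$: it fails at Pr\"ufer rank $\lambda_p(p-1)+1$ (Example~\ref{ex:sharp}). The same example shows that one case of \cite[Theorem 6.9]{DCS} needs a correction (Example~\ref{ex:correction}). Beyond the small range we prove three things.
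\begin{itemize}
\item For every $T$ with $T_2$ cyclic, the computation of $r(T)$ reduces to one prime at a time (Theorem~\ref{thm:reduction}).
\item If every cyclic factor of $T_p$ has large multiplicity, then the contribution of $p$ depends only on the order of $T_p$ (Proposition~\ref{prop:large}).
\item The computation extends to a family of non-cyclic Sylow $2$-subgroups (Corollary~\ref{cor:noncyclic}).
\end{itemize}
We do not obtain a closed formula for all $T$; Remark~\ref{rem:open} says what is left.

Section~\ref{sec:prel} fixes the notation and introduces some torsion-free rings. Section~\ref{sec:radical} deals with adjoint groups of radical rings, and Section~\ref{sec:reduction} gives the reduction to one prime. The problem at one prime is solved for small and for large groups in Section~\ref{sec:local}. Section~\ref{sec:main} contains the main theorem and its consequences.

\section{Notation and preliminary results}\label{sec:prel}

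Rings are commutative and, apart from radical rings, unitary. TN rings are assumed to have a finitely generated group of units, and \emph{realisable} means isomorphic to the group of units of a TN ring. The letters $p,q$ denote odd primes, $\lambda(p,n)$ is the order of $p$ modulo $n$, and $\Phi_n$ is the $n$th cyclotomic polynomial. We write $x_+=\max(x,0)$.

We fix $\varepsilon\ge2$ and put $\zeta=\zeta_{2^\varepsilon}$, $\OO=\Z[\zeta]$ and $\lambda_p=\lambda(p,2^\varepsilon)$. For odd $n$, the integer $c(n)=2^{\varepsilon-2}\phi(n)-1$ is the rank of $\OO[\zeta_n]^*$. Let $\Z_p(\lambda)$ be the ring of integers of the unramified extension of $\Q_p$ of degree $\lambda$. Then $\OO\otimes\Z_p$ is a product of copies of $\Z_p(\lambda_p)$. We view it as a $\Z_p(\lambda_p)$-algebra diagonally, and we fix a homomorphism $\OO\to\Z_p(\lambda_p)$.

\subsection{Finite abelian $p$-groups}
Let $G\cong\prod_{i=1}^n\Z/p^{a_i}\Z$ with $a_1\ge\dots\ge a_n\ge1$. Its \emph{type} is $(a_i)$, padded with zeros if needed, and $\Prank G=n$. We put $a'_k=\#\{i\mid a_i\ge k\}$ and $\ell(G)=\log_p|G|$. The kernel and the image of the $p^k$th power map are $G[p^k]$ and $G^{p^k}$. We say that $G$ is
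\begin{itemize}
\item a \emph{$\lambda$-power} if $\lambda$ divides every $a'_k$;
\item \emph{$\lambda$-small} if $n<\lambda(p-1)$;
\item \emph{$\lambda$-large} if each of $1,\dots,a_1$ occurs at least $p\lambda^2$ times among the $a_i$.
\end{itemize}

The next inequality is a standard consequence of the Littlewood--Richardson rule (see \cite[Chapter II]{Mac}). We need the refinement that a direct proof gives.

\begin{lemma}\label{lem:types}
Let $H\le G$ have types $(h_i)$ and $(a_i)$, let $t\ge0$, and put $Y_k=G[p^k]^{p^t}H$. Then $\ell(Y_k/Y_{k-1})\ge(a'_k-h'_{k-t})_+$ for all $k>t$. Summing over $k$,
\[
\ell\big((G/H)^{p^t}\big)\ge\sum_i(a_i-h_i-t)_+ .
\]
\end{lemma}

\begin{proof}
With $S_k=G[p^k]^{p^t}$, we have $Y_k/Y_{k-1}\cong S_k/S_{k-1}(S_k\cap H)$. The $p^{k-t-1}$th power map kills $S_{k-1}$ and sends $S_k$ onto a group of order $p^{a'_k}$. It sends $S_k\cap H\subseteq H[p^{k-t}]$ into a group of order $p^{h'_{k-t}}$. This proves the first claim. The two sums agree because both count the pairs $(i,k)$ with $h_i+t<k\le a_i$.
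\end{proof}

\subsection{Rings generated by torsion units}
Let $A$ be a TN $\OO$-algebra generated by a finite group $S$ of units of odd order. Then $A\otimes\Q$ is a quotient of the group algebra $\Q(\zeta)[S]$. Hence it is the product of the fields $\Q(\zeta,\zeta_{\ord\chi})$, where $\chi$ runs over a set $X(A)$ of characters of $S$, taken up to Galois conjugacy. We also write $\chi$ for the corresponding homomorphism on $A$.

The torsion ideal $\n$ of $A$ is finite and nilpotent, and it is the common kernel of the $\chi\in X(A)$. The map $A^*\to(A/\n)^*$ is onto, with kernel $1+\n$. Dirichlet's theorem for orders therefore gives
\begin{equation}\label{eq:rank}
\rank A^*=\sum_{\chi\in X(A)}c(\ord\chi).
\end{equation}

\begin{lemma}\label{lem:pring}
If $S$ is a $p$-group, then $A[1/p]\cong\prod_{\chi\in X(A)}\OO[\zeta_{\ord\chi},1/p]$ and $\n$ is a $p$-group. The torsion subgroup of $A^*$ is the product of $\langle\zeta\rangle$ and a $p$-group.
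\end{lemma}

\begin{proof}
The group ring $\OO[1/p][S]$ is a product of Dedekind domains, so $A[1/p]$ is a product of some of them and of a finite ring. The finite factor is zero, since otherwise $A$ would have a torsion element that is not nilpotent. This gives the first two claims.

Sending the roots of unity of $p$-power order to $1$ turns all the $\chi$ into the same map $A\to\OO/p\OO$, and this map is injective on $\langle\zeta\rangle$. So the values of a torsion unit at the various $\chi$ have the same $2$-part, and the last claim follows.
\end{proof}

\begin{definition}
A \emph{model} for a finite abelian $p$-group $P$ is a TN $\OO$-algebra $A$, generated by $P$, such that $A^*$ has torsion subgroup $\langle\zeta\rangle\times P$. Its \emph{cost} is
\[
c(A)=\sum_{1\ne\chi\in X(A)}c(\ord\chi).
\]
We write $\rho(P)$ for the least cost of a model for $P$.
\end{definition}

\subsection{Two ways of enlarging a ring}
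Let $B$ be a TN ring, let $N$ be a nilpotent ideal of a finite ring $R$, and let $B\to R/N$ be a homomorphism. The fibre product $A=B\times_{R/N}R$ maps onto $B$ with kernel $N$. Thus $A$ is TN, and there is an exact sequence
\begin{equation}\label{eq:glue}
1\to1+N\to A^*\to B^*\to1 .
\end{equation}
Similarly, if $B$ maps to $\Z_p(\lambda)$ and $N$ is a finite nilpotent $\Z_p(\lambda)$-algebra, then $B\oplus N$ is a TN ring with group of units $B^*\times(1+N)$. For $N^2=0$, compare \cite[Proposition 6.3]{DCS}.

Next, suppose that a TN ring $A$ maps onto a domain $D$ of characteristic zero. Let $D[t^{\pm1}]\to D$ send $t$ to $1$. Then $A\times_DD[t^{\pm1}]$ is a TN ring with group of units $A^*\times\Z$, and it again maps onto $D$. Taking for $A$ a ring generated by its torsion units, we see that \emph{$T\times\Z^r$ is realisable if and only if $r\ge r(T)$}.

\subsection{Standard models}\label{ss:standard}
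Let $Q=\prod_\alpha\langle x_\alpha\rangle$, where $x_\alpha$ has order $p^{k_\alpha}>1$. Let $\chi_\alpha$ be a character that is faithful on $\langle x_\alpha\rangle$ and trivial on the other factors. Declare each index $\alpha$ to be \emph{full} or \emph{simple}, and put
\[
\theta_\alpha=\prod_{j=1}^{k_\alpha}\Phi_{p^j}(x_\alpha),\quad m_\alpha=k_\alpha\quad(\alpha\text{ full}),\qquad
\theta_\alpha=\Phi_{p^{k_\alpha}}(x_\alpha),\quad m_\alpha=1\quad(\alpha\text{ simple}).
\]
When $k_\alpha=1$ the two options agree, and we call $\alpha$ full. With $\mu=\max m_\alpha$ and $\alpha\ne\beta$, define
\begin{equation}\label{eq:relations}
u_{\alpha\beta}=(x_\alpha-1)(x_\beta-1),\quad v_\alpha=(x_\alpha-1)\theta_\alpha,\quad
\theta=p^\mu+\sum_\alpha p^{\mu-m_\alpha}(\theta_\alpha-p^{m_\alpha}).
\end{equation}
All these polynomials vanish at the characters in the \emph{standard set}
\[
X^\circ=\{\chi_\alpha^{p^j}\mid 0\le j<m_\alpha\}.
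\]
Let $B^+$ be the quotient of the polynomial ring over $\OO$ in the $x_\alpha$ by all the $u_{\alpha\beta}$ and $v_\alpha$. If $Q\ne1$, let $B=B^+/(\theta)$. When $m_\alpha=1$ for all $\alpha$, the ring $B^+$ is of the kind used in \cite[Section 5.2]{DC20}.

\begin{lemma}\label{lem:standard}
The rings $B^+$ and $B$ are torsion-free models for $Q$, with $X(B^+)=X^\circ\cup\{1\}$ and $X(B)=X^\circ$.
\end{lemma}

\begin{proof}
The ring $B^+$ is the fibre product over $\OO$ of the rings $\OO[x_\alpha]/(v_\alpha)$. So it is torsion-free and has the stated characters. If an element is killed by $X^\circ$, then its $\alpha$th component is a multiple of $\theta_\alpha$ for every $\alpha$. Its value at the trivial character then lies in $p^\mu\OO$, so the element is a multiple of $\theta$. Hence $B$ is torsion-free and $X(B)=X^\circ$.

By Lemma~\ref{lem:pring}, it remains to show that a unit $t$ of $p$-power order lies in $Q$. After multiplying by an element of $Q$, we may assume that $\chi_\alpha(t)=1$ for all $\alpha$. The $\alpha$th component of $t$, or of a lift of $t$ to $B^+$, is then $1$ modulo $\Phi_{p^{k_\alpha}}(x_\alpha)$. This polynomial takes the value $p$ at every power of $\chi_\alpha$ of order less than $p^{k_\alpha}$. So all values of $t$ are roots of unity congruent to $1$ modulo $p$, and $t=1$.
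\end{proof}

In particular, every finite abelian $p$-group has a model.

\section{Radical rings}\label{sec:radical}

In this section $\lambda\ge1$ is arbitrary, $W=\Z_p(\lambda)$ and $\F=W/pW$.

\begin{definition}
A $p$-group is \emph{$\lambda$-adjoint} if it is isomorphic to $1+N$ for some finite commutative nilpotent $W$-algebra $N$.
\end{definition}

Taking $N^2=0$ shows that $\lambda$-powers are $\lambda$-adjoint. The order of a $\lambda$-adjoint group is a power of $p^\lambda$. Moreover,
\begin{equation}\label{eq:rhozero}
\rho(P)=0\iff P\text{ is $\lambda_p$-adjoint}.
\end{equation}
Indeed, in a model of cost zero we have $P=1+\n$, and conversely $\OO\oplus N$ is a model for $1+N$ of cost zero.

\subsection{The small case}
The isomorphism $H\cong N$ in the next lemma is \cite[Theorem 3.5]{DCS}, which builds on \cite{DC23}. We also need to control the action of the ambient ring, so we give a full proof.

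\begin{lemma}\label{lem:small}
Let $R$ be a $W$-algebra generated by a finite $p$-group $P$ of units, and let $I=(x-1\mid x\in P)$. Let $N$ be a finite nilpotent ideal with $H=1+N\subseteq P$. For $x\in P$ and $j\ge1$, write $\Phi_{p^j}(x)=p+(x-1)\Psi_j(x)$.
\begin{enumerate}
\item Suppose that $H$ is $\lambda$-small. Then $I^{p-2}N\subseteq pN$. As operators on $N$, the element $\Psi_j(x)$ lies in $pW[x]$, and $\Phi_{p^j}(x)$ is $p$ times an automorphism. For $y\in N$ and $k\ge0$ there is an automorphism $u$ of the module $N$ with $(1+y)^{p^k}-1=p^ku(y)$. Hence
\[
H[p^k]=1+N[p^k],\qquad H^{p^k}=1+p^kN,\qquad H\cong N.
\]
\item Suppose that $\Prank H\le\lambda(p-1)$. Then $H$ is a $\lambda$-power, and $1+\Phi_{p^j}(x)N\subseteq H^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim_\F N/pN$. The ideal $I$ contains $N$ and acts nilpotently on $N$, and $R=W+I$. Also, $\Psi_j(x)\equiv(x-1)^{\phi(p^j)-1}\pmod p$.

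Assume first that $d\le p-2$. Then $I^{p-2}N\subseteq pN$. On $d$ generators of $N$, the operator $x-1$ is given by a matrix over $W$ that is nilpotent modulo $p$. By Cayley--Hamilton, $(x-1)^{p-2}\in pW[x]$ as an operator. The same then holds for $\Psi_j(x)$, so $\Phi_{p^j}(x)$ acts as $p(1+(x-1)h)$ with $h\in W[x]$. Since $(1+y)^{p^k}-1=y\prod_{j\le k}\Phi_{p^j}(1+y)$, we get the automorphism $u$. It shows that $H[p^k]=1+N[p^k]$ for all $k$, so $H\cong N$. It also gives $H^{p^k}\subseteq1+p^kN$, and these two groups have the same order. Thus all the conclusions of (1) and (2) hold.

Assume now that $d\ge p-1$. Choose an ideal $N'$ with $pN\subseteq N'\subseteq N$ and $\dim_\F N/N'=p-1$. Then $I^{p-1}N\subseteq N'$, so $H/(1+N')$ is elementary abelian of rank $\lambda(p-1)$. In particular, $H$ is not $\lambda$-small. Under the assumption of (2) we get $H^p=1+N'$, and $\Phi_{p^j}(x)N\subseteq pN+I^{p-1}N\subseteq N'$. By induction on $|N|$, the group $H^p$ is a $\lambda$-power. As $\lambda$ divides $\Prank H$, so is $H$.
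\end{proof}

\subsection{The large case}
Adjoint groups need not be $\lambda$-powers \cite[Example 2]{DCDa}. The family below uses the map $\gamma\mapsto\gamma^p-\gamma$, as in the classical description of the principal units of a local field containing $\zeta_p$.

\begin{lemma}\label{lem:blocks}
For $a\ge1$, the group
\[
E_a=(\Z/p^{a+1}\Z)^{\lambda-1}\times(\Z/p^a\Z)^{\lambda(p-2)+2}\times(\Z/p^{a-1}\Z)^{\lambda-1}
\]
is isomorphic to $1+N$ for a finite nilpotent $W$-algebra $N$ killed by $p^{a+1}$.
\end{lemma}

\begin{proof}
Let $M=xW[x]/(x^{p+1})$, and let $\mathfrak a$ be the ideal generated by $p^ax+p^{a-1}x^p$. It has a $W$-basis consisting of this element and $p^ax^2,\dots,p^ax^p$. So $N=M/\mathfrak a$ has order $p^{ap\lambda}$ and is killed by $p^{a+1}$.

The logarithm shows that $1+M\cong\Z_p^{p\lambda}$. The ideal $\mathfrak b=pM+Wx^p$ satisfies $\mathfrak b^2\subseteq p\mathfrak b$, so the logarithm also gives
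\[
1+\mathfrak a\subseteq1+p^{a-1}\mathfrak b=(1+\mathfrak b)^{p^{a-1}}.
\]
Hence $1+N$ is a product of $p\lambda$ cyclic groups, each of order at least $p^{a-1}$.

Let $y=\gamma x+\cdots\in N$. As $\binom{p^a}{p}\equiv p^{a-1}\pmod{p^a}$, we have
\[
(1+y)^{p^a}=1+p^{a-1}(\gamma^p-\gamma)x^p .
\]
So $(1+N)^{p^a}$ is elementary abelian of rank $\lambda-1$. Therefore exactly $\lambda-1$ factors have order $p^{a+1}$, and none is larger. Comparing orders, exactly $\lambda-1$ factors have order $p^{a-1}$.
\end{proof}

\begin{corollary}\label{cor:large}
Let $P\ne1$ be $\lambda$-large of exponent $p^h$, and let $\delta$ be the remainder of $\ell(P)$ modulo $\lambda$. Then
\[
P\cong(\Z/p\Z)^\delta\times(\Z/p^h\Z)^\lambda\times(1+N)
\]
for a finite nilpotent $W$-algebra $N$ killed by $p^h$. In particular, $P$ is $\lambda$-adjoint if and only if $\delta=0$.
\end{corollary}

\begin{proof}
Split off $(\Z/p\Z)^\delta\times(\Z/p^h\Z)^\lambda$. Then, for $a=h-1,\dots,1$ in turn, split off fewer than $\lambda$ copies of $E_a$, so that the number of remaining factors of order at least $p^{a+1}$ becomes divisible by $\lambda$. Each step preserves the divisibilities already obtained. In total we use at most $(\lambda-1)p\lambda+2\lambda\le p\lambda^2$ factors of each order, so the process can be carried out. The group that is left has order a power of $p^\lambda$. Hence its rank is also divisible by $\lambda$, and it is a $\lambda$-power.
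\end{proof}

\section{TN rings: Reduction to one prime}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Let $T$ be any finite abelian group with $T_2\cong\Z/2^\varepsilon\Z$, and put $\rho=\sum_p\rho(T_p)$. Then
\[
\rho\le r(T)\le\rho+c(1).
\]
If the number of primes with $\rho(T_p)\ne0$ is not one, then $r(T)=\rho+c(1)$.

Suppose that $p$ is the only such prime, and let $r<\rho+c(1)$. Then $T\times\Z^r$ is realisable if and only if $T_p$ has a model $A$ such that
\begin{enumerate}
\item $c(A)\le r$ and $1\notin X(A)$;
\item $T_q$ is $\lambda(q,2^\varepsilon p^\nu)$-adjoint for all $q\ne p$, where $p^\nu$ is the least order of a character in $X(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $p$, take a model $A_p$ for $T_p$ of least cost. Let $A_p^+$ be the image of the group ring $\OO[T_p]$ in $A_p\times\OO$, where the second map is the augmentation. A unit of $A_p^+$ of $p$-power order has second coordinate $1$. So, by Lemma~\ref{lem:pring}, $A_p^+$ is a model for $T_p$ of the same cost. By \eqref{eq:rank}, the kernel of the split surjection $(A_p^+)^*\to\OO^*$ is $T_p\times\Z^{\rho(T_p)}$. The fibre product of the $A_p^+$ over $\OO$ therefore realises $T\times\Z^{\rho+c(1)}$.

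Conversely, let a TN ring $C$ realise $T\times\Z^r$. Passing to the subring generated by $T$ does not increase the rank, so we assume that $T$ generates $C$. A generator of $T_2$ is a root of $x^{2^{\varepsilon-1}}+1$, which makes $C$ an $\OO$-algebra. By Lemma~\ref{lem:pring}, the subalgebra $C_p$ generated by $T_p$ is a model for $T_p$. Its characters are the restrictions of those in $X(C)$.

Let $n$ be odd, with prime power factors $n_p>1$. Then $c(n)\ge\sum_pc(n_p)$. Unless $n$ has exactly one prime divisor, we have $\phi(n)\ge1+\sum_p\phi(n_p)$, and so $c(n)\ge c(1)+\sum_pc(n_p)$. Thus \eqref{eq:rank} gives $r\ge\rho$.

Assume from now on that $r<\rho+c(1)$. Then every $\chi\in X(C)$ is non-trivial of prime power order. We claim that the prime is the same for all $\chi$. Let $\chi$ and $\chi'$ correspond to distinct primes $p$ and $q$, and choose $x\in T_p$ with $\chi(x)$ of order $p$. Then $\Phi_p(x)\in\ker\chi$ and $\Phi_p(x)-p\in\ker\chi'$. So $\ker\chi+\ker\chi'$ contains $p$, and likewise $q$; the two ideals are comaximal. If two primes occurred, then $C/\n$ would be a product of two non-zero rings and would have more than one unit of order $2$. This is impossible, as its group of torsion units is a quotient of $T$.

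So all characters have order a power of one prime $p$, and $A=C_p$ satisfies (1). For $q\ne p$ we get $T_q=1+\n_q$, where $\n_q$ is the $q$-part of the torsion ideal of $C$. By Lemma~\ref{lem:pring}, $A\otimes\Z_q$ is an algebra over $\OO[\zeta_{p^\nu}]\otimes\Z_q$, hence over $\Z_q(\lambda(q,2^\varepsilon p^\nu))$. This gives (2), and $\rho(T_q)=0$ follows by \eqref{eq:rhozero}. Finally, $\rho+c(1)>r\ge c(p)>c(1)$ shows that $\rho(T_p)\ne0$.

Now let $A$ satisfy (1) and (2), and write $T_q\cong1+N_q$ accordingly. Through a character of order $p^\nu$, the ring $A$ maps to each $\Z_q(\lambda(q,2^\varepsilon p^\nu))$. Then $A\oplus\bigoplus_qN_q$ realises $T\times\Z^{c(A)}$.
\end{proof}

\section{TN rings: The models}\label{sec:local}

We fix $p$ and put $\lambda=\lambda_p$, $W=\Z_p(\lambda)$ and $\F=W/pW$. We also put $C_0=0$ and $C_k=c(p^k)$ for $k\ge1$. Since $\phi(p^k)\ge3\phi(p^{k-1})$ for $k\ge2$,
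\begin{equation}\label{eq:weights}
C_k-C_{k-1}\ge C_k-2C_{k-1}>c(1)\qquad(k\ge1).
\end{equation}

Let $P$ have type $(a_1,\dots,a_n)$, and put $s=\lfloor n/\lambda\rfloor$. For $1\le j\le s$, the $j$th \emph{block} consists of the indices $i$ with $(j-1)\lambda<i\le j\lambda$. We put $b_j=a_{j\lambda}$, and the \emph{gap} of an index $i$ in the $j$th block is $g_i=a_i-b_j$. The indices $i>\lambda s$ are \emph{spare}. The number $\sigma(P)$ is defined by \eqref{eq:sigma}. It vanishes exactly when $P$ is a $\lambda$-power.

\begin{definition}\label{def:admissible}
Suppose that $P$ is not a $\lambda$-power, so that $\lambda\ge2$. Let $G_j\ge G'_j$ be the gaps of the first two indices in the $j$th block. Put $m=\max(1,G_1,\dots,G_s)$ and $b_{s+1}=0$. We call $P$ \emph{admissible} if every $j\le s$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $G_j+\max(G'_j,1)\le m$;
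\item[(ii)] $G_l+G_j\le m$ for some $l<j$;
\item[(iii)] $b_j+G_j\le b_{j+1}+m$.
\end{enumerate}
We put $\nu(P)=1$ if some gap is positive, and $\nu(P)=a_n$ otherwise.
\end{definition}

For example, $P$ is admissible if $n<\lambda$ or $a_1=a_\lambda$.

\subsection{Constructing models}

\begin{prop}\label{prop:construction}
Every $P$ has a model of cost $\sigma(P)$. If $P$ is not a $\lambda$-power, then the least order of a non-trivial character of this model is $p^{\nu(P)}$. If $P$ is moreover admissible, then the model can be chosen with $1\notin X(A)$.
\end{prop}

\begin{proof}
In Subsection~\ref{ss:standard}, take a full index with $k_i=g_i$ for each positive gap, and a simple index with $k_i=a_i$ for each spare $i$. The rings $B^+$ and $B$ then have cost $\sigma(P)$, the least order in $X^\circ$ is $p^{\nu(P)}$, and $\mu=m$. For $i\le\lambda s$, choose $\omega_i\in W$ so that those in each block form a $\Z_p$-basis of $W$.

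We shall find a finite $W$-algebra $R$, a nilpotent ideal $N$ with $1+N\cong\bigoplus_jW/p^{b_j}W$, and units $\xi_i$, equal to $1$ for spare $i$, with these properties:
\begin{enumerate}
\item[(a)] the substitution $x_i\mapsto\xi_i$ sends the defining relations of $B^+$, or of $B$, into $N$;
\item[(b)] for $i$ in the $j$th block, $\xi_i^{p^{g_i}}$ lies in $1+N$ and corresponds to $\omega_i\in W/p^{b_j}W$.
\end{enumerate}
Let $A$ be the fibre product of $B^+$, or of $B$, with $R$ over $R/N$. Put $x_i=1$ when $g_i=0$. By \eqref{eq:glue}, the units of $A$ of $p$-power order form a group of order $|P|$. This group is generated by the elements $(x_i,\xi_i)$, whose orders divide $p^{a_i}$. So it is isomorphic to $P$, and $A$ is the required model.

Let $M_j$ be the module $W/p^{b_j+G_j}W$, with generator $y_j$. All products of elements of the $M_j$ are defined to be zero. For $B^+$, take
\[
R=W/p^{a_1}W\oplus\bigoplus_jM_j,\qquad N=\bigoplus_jp^{G_j}M_j,\qquad \xi_i=1+p^{G_j-g_i}\omega_iy_j
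\]
for $i$ in the $j$th block. Then (a) and (b) are immediate.

Now let $P$ be admissible, and put $G_{s+1}=0$. Call $l$ a \emph{leader} if it satisfies (i) or $l=s+1$. If $j$ is not a leader, then $2G_j>m$, and we claim that there is an $l$ with
\begin{equation}\label{eq:leader}
G_l+G_j\le m,\qquad b_j+G_j\le b_l+m .
\end{equation}
In case (ii) this is clear. In case (iii) take $l=j+1$ and use $b_j\ge b_{j+1}+G_{j+1}$. Since $2G_l<m$, the index $l$ is a leader. Choose one such $l$ for each $j$, and write $j\to l$. For each leader $l$, put
\[
R_l=W/p^{b_l+m}W\oplus\bigoplus_{j\to l}M_j,\qquad N_l=p^mW/p^{b_l+m}W\oplus\bigoplus_{j\to l}p^{G_j}M_j .
\]
By \eqref{eq:leader}, $R_l$ is a ring, and $N_l$ is a nilpotent ideal containing $p^mR_l$. Let $R=\prod_lR_l$ and $N=\prod_lN_l$. Define
\[
\xi_i=\exp(p^{m-g_i}\omega_i)\quad(i\text{ in block }l),\qquad
\xi_i=1+p^{G_j-g_i}\omega_iy_j\quad(i\text{ in block }j\to l)
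\]
in the factor $R_l$, and $\xi_i=1$ in the other factors. The exponential makes sense because $m-g_i\ge1$ by (i).

The maps $w+y\mapsto\exp(w)(1+y)$, with $w\in p^mW$ and $y\in\bigoplus_{j\to l}p^{G_j}M_j$, identify $N$ with $1+N$. This gives (b) and shows that the $v_i$ are sent into $N$. The relation $u_{ii'}$ is sent to zero unless $\xi_i$ and $\xi_{i'}$ belong to the same $R_l$ and one of $i,i'$ lies in block $l$. In that case $g_i+g_{i'}\le m$, by (i) or \eqref{eq:leader}, so $u_{ii'}$ is sent into $N$. Finally, every $\Phi_{p^k}(\xi_i)$ lies in $pR$, so $\theta$ is sent into $p^mR\subseteq N$.
\end{proof}

\subsection{The lower bound}\label{ss:lower}
In this subsection and the next, $A$ is a model for a group $P$ with $\Prank P\le\lambda(p-1)$. We write $X=X(A)$, $H=1+\n$ and $Q=P/H$. The characters in $X$ separate the elements of $Q$. Lemma~\ref{lem:small} applies to $\n$, as an ideal of the $W$-subalgebra of $A\otimes\Z_p$ generated by $P$.

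We say that $x\in P$ has \emph{level $j$ at $\chi$} if $\chi(x)$ has order $p^j$. If $x$ has order $p^k$ in $Q$, then $k$ is its largest level. Put
\[
X_t=\{\chi\in X\mid\ord\chi>p^t\},\qquad K=P[p]H/H,\qquad \kappa_k=\ell\big(K\cap Q^{p^{k-1}}\big).
\]
For $x$ of order $p^k>1$ in $Q$, the class of $x^{p^{k-1}}$ lies in $K$ if and only if $x^{p^k}\in H^p$.

\begin{lemma}\label{lem:missing}
Let $x\in P$ have order $p^k$ in $Q$. If some $j$ with $1\le j\le k$ is not a level of $x$, then $x^{p^k}\in H^p$.
\end{lemma}

\begin{proof}
The polynomial $w=(x^{p^k}-1)/\Phi_{p^j}(x)$ is killed by every $\chi\in X$, so $w\in\n$. By Lemma~\ref{lem:small}(2), $x^{p^k}=1+\Phi_{p^j}(x)w\in H^p$.
\end{proof}

\begin{prop}\label{prop:digits}
For all $t\ge0$,
\begin{equation}\label{eq:digits}
|X_t|\ge\ell(Q^{p^t})-\sum_{k\ge t+2}\kappa_k .
\end{equation}
\end{prop}

\begin{proof}
Write $\chi(x)=\exp(2\pi i\sum_{j\ge1}d_jp^{-j})$, a finite sum with digits $0\le d_j<p$. If $\chi(x)$ and $\chi(x')$ have the same digit $d_{t+1}$, then $\chi(x/x')$ does not have order $p^{t+1}$. Indeed, for that order the digits beyond $d_{t+1}$ must agree and the digits $d_{t+1}$ must differ.

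The digit $d_{t+1}$ is always zero for $\chi\notin X_t$. By the pigeonhole principle, there is a subset $Z\subseteq Q$ with $|Z|\ge|Q|p^{-|X_t|}$ such that no quotient $z/z'$ of elements of $Z$ has $t+1$ as a level. If such a quotient has order $p^k$ with $k>t$, then $k\ge t+2$, and Lemma~\ref{lem:missing} gives $(z/z')^{p^{k-1}}\in K$.

Let $Z_k=\{z^{p^k}\mid z\in Z\}$. We have shown that the $p$th power map $Z_{k-1}\to Z_k$ is injective for $k=t+1$, and has fibres of size at most $p^{\kappa_k}$ for $k\ge t+2$. Hence
\[
|Z|\le|Q[p^t]|\,|Z_t|\le|Q[p^t]|\prod_{k\ge t+2}p^{\kappa_k}.
\]
Comparing the two bounds on $|Z|$ gives \eqref{eq:digits}.
\end{proof}

\begin{theorem}\label{thm:local}
If $\Prank P\le\lambda(p-1)$, then $\rho(P)=\sigma(P)$. Moreover, let $A$ be a model with $c(A)\le\sigma(P)+c(1)$. Then $c(A)=\sigma(P)$, equality holds in \eqref{eq:digits} for all $t$, and
\begin{gather}
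H\cong\prod_{j\le s}(\Z/p^{b_j}\Z)^\lambda,\qquad \kappa_k=\#\{i>\lambda s\mid a_i\ge k\},\label{eq:tight1}\\
\ell(Q^{p^t})=\sum_{i\le\lambda s}(g_i-t)_++\sum_{i>\lambda s}(a_i-t)_+ .\label{eq:tight2}
\end{gather}
In particular, the orders of the non-trivial characters of $A$ are the same as for the model of Proposition~\ref{prop:construction}.
\end{theorem}

\begin{proof}
Let $A$ be any model, and let $(h_i)$ be the type of $H$. We have $h_i\le a_i$, and $H$ is a $\lambda$-power by Lemma~\ref{lem:small}(2). So $h_i\le b_j$ for $i$ in the $j$th block, and $h_i=0$ for spare $i$. Put $L_t=\ell((Q/K)^{p^t})$. As $Q/K\cong P^p/H^p$, Lemma~\ref{lem:types} gives
\begin{equation}\label{eq:L}
L_t\ge\sum_{i\le\lambda s}(g_i-t)_++\sum_{i>\lambda s}(a_i-1-t)_+ .
\end{equation}
The group $P[p]\cap P^{p^{k-1}}$ has rank $a'_k$, and $\Prank H\le\lambda s$. Hence
\begin{equation}\label{eq:kappa}
\kappa_k\ge\#\{i>\lambda s\mid a_i\ge k\}.
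\end{equation}
Since $\ell(Q^{p^t})=L_t+\kappa_{t+1}$, Proposition~\ref{prop:digits} yields
\[
c(A)=\sum_{t\ge0}(C_{t+1}-C_t)|X_t|\ge\sum_{t\ge0}(C_{t+1}-C_t)L_t+\sum_{k\ge1}(C_k-2C_{k-1})\kappa_k .
\]
All the coefficients are positive, so we may substitute \eqref{eq:L} and \eqref{eq:kappa}. An index $i\le\lambda s$ then contributes $C_1+\dots+C_{g_i}$. A spare index contributes
\[
\sum_{k<a_i}C_k+\sum_{k\le a_i}(C_k-2C_{k-1})=C_{a_i}.
\]
Thus $c(A)\ge\sigma(P)$, and Proposition~\ref{prop:construction} gives $\rho(P)=\sigma(P)$.

By \eqref{eq:weights}, a strict inequality in any of \eqref{eq:digits}, \eqref{eq:L}, \eqref{eq:kappa} raises the bound by more than $c(1)$. So if $c(A)\le\sigma(P)+c(1)$, they are all equalities. This determines the numbers $\kappa_k$ and $|X_t|$, and gives \eqref{eq:tight2}. For $t=0$ it gives $\ell(H)=\lambda\sum_jb_j$, which forces the stated type of $H$.
\end{proof}

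\subsection{Models without the trivial character}
To apply the last part of Theorem~\ref{thm:reduction}, we need to know when a model of least cost can avoid the trivial character. We now assume that $P$ is $\lambda$-small. We first sharpen Lemma~\ref{lem:missing}.

\begin{lemma}\label{lem:broken}
Let $x\in P$ have order $p^k$ in $Q$, let $1\le j<k$, and let $\Sigma$ be the set of characters in $X$ at which $x$ has level $j$. Suppose that for each $\psi\in\Sigma$ there are $y_\psi,z_\psi\in P$, both of level $1$ at $\psi$, such that
\begin{enumerate}
\item $\chi(y_\psi)=1$ whenever $x$ has level greater than $j$ at $\chi\in X$;
\item $\psi'(z_\psi)=1$ for all $\psi'\in\Sigma\setminus\{\psi\}$.
\end{enumerate}
Then $x^{p^k}\in H^p$.
\end{lemma}

\begin{proof}
Put $w=(x^{p^k}-1)/\Phi_{p^j}(x)$ and $e_\psi=(x^{p^{j-1}}-1)(y_\psi-1)$. These elements are killed by all the characters outside $\Sigma$, and
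\[
\frac{\psi(w)}{\psi(e_\psi)}=\frac{p^{k-j}}{\psi(y_\psi)-1}\in(\zeta_p-1)^{p-2}\Z[\zeta_p].
\]
So there is $f_\psi\in(z_\psi-1)^{p-2}\Z[z_\psi]$ with $\psi(f_\psi e_\psi)=\psi(w)$. It is killed by the other members of $\Sigma$. Hence $w'=w-\sum_\psi f_\psi e_\psi$ lies in $\n$, and so does each $\Phi_{p^j}(x)e_\psi$. By Lemma~\ref{lem:small}(1),
\[
x^{p^k}-1=\Phi_{p^j}(x)w'+\sum_\psi f_\psi\,\Phi_{p^j}(x)e_\psi\in p\n,
\]
and $1+p\n=H^p$.
\end{proof}

\begin{prop}\label{prop:rigid}
Suppose that equality holds in \eqref{eq:digits} for all $t$. Then $X_0$ is the standard set attached to some basis $(x_\alpha)$ of $Q$. An index with $k_\alpha\ge2$ is simple if and only if $x_\alpha^{p^{k_\alpha}}\in H^p$, where $x_\alpha$ is lifted to $P$.
\end{prop}

\begin{proof}
We use only Lemmas~\ref{lem:missing} and~\ref{lem:broken}, the proof of Proposition~\ref{prop:digits}, and the assumed equalities. All of these pass to the subgroup $P^pH$, with the family of restrictions of the members of $X_1$ in place of $X_0$. So we may argue by induction on the exponent of $Q$, and assume the statement for $Q^p$.

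Let $\Omega$ be the family of characters of order $p$ in $X$. They are linearly independent. Otherwise we could delete one of them without changing the positive levels of any element, and \eqref{eq:digits} would be strict for $t=0$.

Take $p$th roots $x_\alpha$ of the basis of $Q^p$ given by induction. Complete them to a basis of $Q$ with elements of order $p$, and let $p^{k_\alpha}$ be the order of $x_\alpha$. For $k_\alpha\ge2$, call $\alpha$ simple if $x_\alpha^{p^{k_\alpha}}\in H^p$, and full otherwise. By induction, $X_1$ consists of characters $\chi_{\alpha,j}$, with $j=k_\alpha$ for simple $\alpha$ and $2\le j\le k_\alpha$ for full $\alpha$. At $\chi_{\alpha,j}$, the element $x_\alpha$ has level $j$ and every other $x_\beta$ has level at most $1$.

Put $\chi_\alpha=\chi_{\alpha,k_\alpha}$. The element $x_\alpha^{p^{k_\alpha-1}}$ is non-trivial at $\chi_\alpha$ and trivial at the other members of $X$. Multiplying each $x_\beta$ by powers of these elements, we may assume that $\chi_\alpha(x_\beta)=1$ for $\beta\ne\alpha$.

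Let $\alpha$ be full with $k_\alpha\ge2$. Suppose that $\chi_{\alpha,j}(x_\beta)\ne1$ for some $\beta\ne\alpha$, and take $j$ maximal with this property. Then $2\le j<k_\alpha$. Lemma~\ref{lem:broken} applies to $x_\alpha$, with $\Sigma=\{\chi_{\alpha,j}\}$ and $y_\psi=z_\psi=x_\beta$, and shows that $\alpha$ is simple. This is a contradiction, so each $\chi_{\alpha,j}$ is a power of $\chi_\alpha$.

Now suppose, for such an $\alpha$, that $\Omega$ contains no power of $\chi_\alpha$. By the previous step, the characters at which $x_\alpha$ has level $1$ all lie in $\Omega$. For each such $\psi$ there is $y_\psi\in\ker\chi_\alpha$ with $\psi(y_\psi)\ne1$, and $z_\psi$ exists by linear independence. Lemma~\ref{lem:broken}, with $j=1$, again shows that $\alpha$ is simple. So $\Omega$ contains a power of $\chi_\alpha$ for every full $\alpha$ with $k_\alpha\ge2$. Let $\Omega'$ consist of the other members of $\Omega$.

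The equalities for $t=0$ and $t=1$ give $|\Omega|=\Prank Q-\kappa_2$, and $\kappa_2$ is at least the number of simple indices. So $|\Omega'|$ is at most the rank of $Q'=\langle x_\alpha\mid k_\alpha=1\rangle$. The characters outside $\Omega'$ are trivial on $Q'$, so $\Omega'$ restricts to a basis of the dual of $Q'$. Replace the basis of $Q'$ by the dual one, and multiply the other $x_\alpha$ by elements of $Q'$ so that $\Omega'$ is trivial on them. Then $X_0$ is the standard set.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $P$ be $\lambda$-small and not a $\lambda$-power. If $P$ has a model $A$ with $c(A)=\sigma(P)$ and $1\notin X(A)$, then $P$ is admissible.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:local} and Proposition~\ref{prop:rigid}, $X$ is a standard set. For $k>m$, equations \eqref{eq:tight1} and \eqref{eq:tight2} give $\Prank Q^{p^{k-1}}=\kappa_k$, so $Q^{p^{k-1}}[p]\subseteq K$. Hence every full index has $k_\alpha\le m$.

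Lift the $x_\alpha$ to $P$, and define $u_{\alpha\beta}$, $v_\alpha$ and $\theta$ by \eqref{eq:relations}, with $m$ in place of $\mu$. They all lie in $\n$; for $\theta$, this uses $1\notin X$. By Lemma~\ref{lem:small}(1), both $\theta_\beta$ and the polynomial $(\theta_\beta-p^{m_\beta})/(x_\beta-1)$ map $\n$ into $p^{m_\beta}\n$. For the latter, telescope the product of the factors $p+(x_\beta-1)\Psi_j(x_\beta)$ of $\theta_\beta$. It follows that
\begin{gather}
(x_\alpha-1)v_\beta=\theta_\beta u_{\alpha\beta}\in p^{m_\beta}\n\qquad(\alpha\ne\beta),\label{eq:rel1}\\
(x_\alpha-1)\theta\equiv p^{m-m_\alpha}v_\alpha\pmod{p^m\n}.\label{eq:rel2}
\end{gather}
Since $\n\cong H$, we have $\n\cong\bigoplus_jW/p^{b_j}W$. Put $F_k=\n[p^k]+p\n$, so that $y\in F_k$ if and only if $p^ky\in p^{k+1}\n$. The $\F$-dimension of $F_k/F_{k-1}$ is the number of $j$ with $b_j=k$. For $g\ge1$, let $V_g$ be the additive group generated by $p\n$ and the $v_\alpha$ with $\alpha$ full and $k_\alpha\ge g$.

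\smallskip
\noindent\emph{Claim. If the $j$th block has at least $f\ge1$ indices of gap at least $g\ge 1$, then the image of $V_g\cap F_{b_j}$ in $F_{b_j}/F_{b_j-1}$ has $\F_p$-dimension at least $f$.}

\smallskip
Put $b=b_j$ and $Y=P^{p^g}\cap H[p^b]$. By \eqref{eq:tight1} and \eqref{eq:tight2}, equality holds throughout Lemma~\ref{lem:types} for $H\le P$ and $t=g$. As $a'_{b+g}\le j\lambda\le h'_b$, this gives
\[
P[p^{b+g}]^{p^g}\subseteq P[p^{b+g-1}]^{p^g}H .
\]
So $Y^{p^{b-1}}$ contains $P[p^{b+g}]^{p^{b+g-1}}$, which has rank $a'_{b+g}\ge(j-1)\lambda+f$. The group $H[p]\cap H^{p^b}$ has rank at most $(j-1)\lambda$. Therefore the subgroup of those $h\in Y$ with $h^{p^{b-1}}\in H^{p^b}$ has index at least $p^f$. By Lemma~\ref{lem:small}(1), it consists of the $h\in Y$ with $h-1\in F_{b-1}$.

Writing a $p^g$th root of $h\in Y$ in terms of $H$ and the $x_\alpha$, we see that $h$ lies in the group generated by $H^p$ and the elements $x_\alpha^{p^{k_\alpha}}=1+v_\alpha$, with $\alpha$ full and $k_\alpha\ge g$. This group lies in $P^p$, which acts trivially on $\n/p\n$. Hence $h\mapsto h-1$ is a homomorphism from $Y$ to $(V_g\cap F_b)/p\n$, and the claim follows.

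\smallskip
Suppose that some $j$ satisfies none of (i), (ii), (iii). Put $g=G_j$, $b=b_j$ and $d=b+g-m-1$. The three failures give, respectively,
\[
2g>m,\qquad G_l>m-g\ \text{ for all }l<j,\qquad b_{j+1}\le d<b .
\]
In particular, $G_l\ge1$ for all $l\le j$, so $b_1>\dots>b_j>b_{j+1}$. Thus $F_d=F_{b-1}$, and the $\F$-vector space $U=\n/F_d$ is filtered by the lines $F_{b_l}/F_{b_l-1}$ with $l\le j$. Let $\mathcal E$ be the set of full indices with $k_\alpha>m-g$. By the claim, the $v_\alpha$ with $\alpha\in\mathcal E$ span $U$.

Assume first that $g=m$. By the claim, some full $\alpha$ with $k_\alpha=m$ has $v_\alpha\ne0$ in $U$. Write $\theta=\sum_{\beta\in\mathcal E}\gamma_\beta v_\beta$ in $U$. Then \eqref{eq:rel1} and \eqref{eq:rel2} give $v_\alpha=\gamma_\alpha(x_\alpha-1)v_\alpha$ in $U$. Since $x_\alpha-1$ acts nilpotently, $v_\alpha=0$ in $U$, a contradiction.

Assume now that $g<m$. As (i) fails, $G'_j>m-g$. The claim provides $w\in V_g$ and $w'\in V_{G'_j}$ whose images lie in the line $F_b/F_d$ and are $\F_p$-independent. So $w=\omega w'$ in $U$, with $\omega\in\F\setminus\F_p$. Write $w=\sum n_\alpha v_\alpha$ and $w'=\sum n'_\alpha v_\alpha$ in $U$, where $\alpha$ runs over $\mathcal E$, the coefficients lie in $\F_p$, and $n_\alpha=0$ if $k_\alpha<g$. Choose $\alpha$ with $n_\alpha v_\alpha\ne0$ in $U$. Since $n_\alpha-\omega n'_\alpha\ne0$, the $v_\beta$ with $\beta\in\mathcal E\setminus\{\alpha\}$ still span $U$. By Nakayama's lemma, they generate $\n$ modulo $\n[p^d]$. Then \eqref{eq:rel1} and \eqref{eq:rel2} give
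\[
p^{m-k_\alpha}v_\alpha\in(x_\alpha-1)\n+p^m\n\subseteq\n[p^d]+p^{m-g+1}\n .
\]
Multiplying by $p^{d+k_\alpha-g}$, where $k_\alpha\ge g$, we get $p^{b-1}v_\alpha\in p^b\n$. So $v_\alpha\in F_{b-1}=F_d$, a contradiction.
\end{proof}

\subsection{Large groups}

\begin{prop}\label{prop:large}
Let $P$ be $\lambda$-large, and let $\delta$ be the remainder of $\ell(P)$ modulo $\lambda$. Then $\rho(P)=\delta\,c(p)$. If $\delta\ne0$, then $P$ has a model of this cost with $1\notin X(A)$. In every model of cost at most $\rho(P)+c(1)$, the non-trivial characters have order $p$.
\end{prop}

\begin{proof}
In any model, $|1+\n|$ is a power of $p^\lambda$, so $\ell(P/(1+\n))\ge\delta$. The characters separate this quotient, so $\sum_\chi\log_p\ord\chi\ge\delta$. By \eqref{eq:weights}, $C_k>kC_1+c(1)$ for $k\ge2$. This gives the lower bound and the last assertion.

If $\delta=0$, then $\rho(P)=0$ by Corollary~\ref{cor:large} and \eqref{eq:rhozero}. Otherwise, take $N$ and $h$ as in Corollary~\ref{cor:large}, and let $B$ be the standard model for $(\Z/p\Z)^\delta$. Put $R=W/p^{h+1}W\oplus N$. Its maximal ideal $\mathfrak m$ satisfies $1+\mathfrak m\cong(\Z/p^h\Z)^\lambda\times(1+N)$. Sending each $x_\alpha$ to $1$ defines a map $B\to R/\mathfrak m$. By \eqref{eq:glue}, $B\times_{R/\mathfrak m}R$ is a model for $P$, with the same characters as $B$.
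\end{proof}

\section{Realisability of finitely generated abelian groups}\label{sec:main}

\subsection{The main result}
For a $\lambda_p$-large group, we extend Definition~\ref{def:admissible} by declaring the group admissible and putting $\nu=1$. This replaces the earlier definition for such groups.

\begin{theorem}\label{thm:main}
Let $T$ be a finite abelian group with $T_2\cong\Z/2^\varepsilon\Z$ and $\varepsilon\ge2$. Suppose that each odd Sylow subgroup $T_p$ is $\lambda_p$-small, $\lambda_p$-large, or a $\lambda_p$-power. Put $\rho_p=\delta_p\,c(p)$ if $T_p$ is $\lambda_p$-large, where $\delta_p$ is the remainder of $\log_p|T_p|$ modulo $\lambda_p$, and $\rho_p=\sigma(T_p)$ otherwise.

Then $T\times\Z^r$ is the group of units of a TN ring if and only if $r\ge r(T)$, where
\[
r(T)=\begin{cases}
\sum_p\rho_p&\text{if $(\ast)$ holds},\\[2pt]
\sum_p\rho_p+2^{\varepsilon-2}-1&\text{otherwise}.
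\end{cases}
\]
Condition $(\ast)$ is the following:
\begin{itemize}
\item there is exactly one prime $p$ with $\rho_p\ne0$;
\item $T_p$ is admissible;
\item for each odd prime $q\ne p$, the group $T_q$ is $\lambda(q,2^\varepsilon p^{\nu(T_p)})$-adjoint.
\end{itemize}
If $T_q$ is $\lambda_q$-small, then the last requirement says that $T_q$ is a $\lambda(q,2^\varepsilon p^{\nu(T_p)})$-power.
\end{theorem}

\begin{proof}
We have $\rho(T_p)=\rho_p$ for all $p$, by Theorem~\ref{thm:local}, Proposition~\ref{prop:large} and \eqref{eq:rhozero}. By Theorem~\ref{thm:reduction}, we may assume that exactly one $\rho_p$ is non-zero and that $c(1)>0$. We must then examine the models $A$ for $T_p$ with $c(A)<\rho_p+c(1)$ and $1\notin X(A)$.

By Theorem~\ref{thm:local} and Proposition~\ref{prop:large}, such a model has cost $\rho_p$, and the least order of its characters is $p^{\nu(T_p)}$. By Propositions~\ref{prop:construction}, \ref{prop:necessary} and~\ref{prop:large}, it exists if and only if $T_p$ is admissible. The formula now follows from Theorem~\ref{thm:reduction}. The final sentence follows from Lemma~\ref{lem:small}(2), because $\lambda_q$ divides $\lambda(q,2^\varepsilon p^{\nu(T_p)})$.
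\end{proof}

For small groups, this also settles the problem for arbitrary rings of characteristic zero.

\begin{corollary}
Let $T_2\cong\Z/2^\varepsilon\Z$, and let every odd $T_p$ be $\lambda_p$-small. Then $T\times\Z^r$ is the group of units of a ring of characteristic zero if and only if $T\cong T'\times\prod_i\F_{2^{k_i}}^*$ for some, possibly empty, family $(k_i)$ and some $T'$ with $r\ge r(T')$. Each $r(T')$ is given by Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Sufficiency is clear. Conversely, the subring generated by $T$ is finitely generated and integral over $\Z$. By \cite[Proposition 1]{PS}, such a ring is the product of a finite ring and a TN ring. Since $T_2$ is cyclic, the finite factor has an odd number of units, so it is a product of fields of characteristic $2$.
\end{proof}

The Sylow $2$-subgroup need not be cyclic when it is itself realisable.

\begin{corollary}\label{cor:noncyclic}
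Suppose that the smallest cyclic factor of $T_2$ has order $4$ and that $T_2$ is realisable. Then $r(T)=\sum_p\rho(T_p)$, where $\rho$ is computed with $\varepsilon=2$.
\end{corollary}

\begin{proof}
Let $C$ be a TN ring generated by its group $T$ of torsion units. As $-1$ is a square in $T$, the ring $C$ is a $\Z[i]$-algebra. So $C\otimes\Q$ is a product of fields $\Q(\zeta_{2^hn})$, with $h\ge2$ and $n$ odd, and each has unit rank at least $c(n)$. The subalgebra generated by $T_p$ is a model for $T_p$, and the lower bound follows as in Theorem~\ref{thm:reduction}.

Conversely, take a TN ring generated by $T_2$ with group of units $T_2$. All its fields have unit rank zero, so it maps onto $\Z[i]$. Its fibre product over $\Z[i]$ with the rings $A_p^+$ from the proof of Theorem~\ref{thm:reduction} attains the bound.
\end{proof}

\subsection{Examples and limits of the result}

\begin{example}
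Let $p\not\equiv1\pmod8$, so that $\lambda(p,8)=2$. For $a>b\ge1$, the group $\Z/p^a\Z\times\Z/p^b\Z$ is not admissible. Hence
\[
r(\Z/8\Z\times\Z/p^a\Z\times\Z/p^b\Z)=2(p^{a-b}-1)-(a-b)+1 .
\]
Thus $r(\Z/8\Z\times\Z/25\Z\times\Z/5\Z)=8$. The group $\Z/25\Z\times(\Z/5\Z)^3$ has the same value of $\sigma$ but is admissible, so $r(\Z/8\Z\times\Z/25\Z\times(\Z/5\Z)^3)=7$.
\end{example}

\begin{example}\label{ex:sharp}
The bound in Theorem~\ref{thm:local} is optimal for every $p$ with $\lambda=\lambda_p\ge2$. The group $E_1$ of Lemma~\ref{lem:blocks} has Pr\"ufer rank $\lambda(p-1)+1$. It is $\lambda$-adjoint but not a $\lambda$-power, so $\rho(E_1)=0<\sigma(E_1)$.
\end{example}

\begin{example}\label{ex:correction}
In $(\ast)$, the word ``adjoint'' cannot in general be replaced by ``power''. Let
\[
T=\Z/8\Z\times\Z/3\Z\times\Z/17^2\Z\times(\Z/17\Z)^{32}.
\]
Since $\lambda(17,8)=1$, this group satisfies the hypotheses of \cite[Theorem 6.9]{DCS}. Since $\lambda(17,24)=2$ and $T_{17}$ is not a square, that theorem, as stated in the cited version, gives $r(T)=4$. However, $T_{17}$ is the group $E_1\cong1+N$ of Lemma~\ref{lem:blocks}, for $p=17$ and $\lambda=2$. So $\Z[\zeta_{24}]\oplus N$ has group of units $T\times\Z^3$, and $r(T)=3$. The two theorems agree on their common cases whenever the groups $T_q$ are small.
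\end{example}

\begin{remark}\label{rem:open}
Three cases are not settled here.
\begin{enumerate}
\item We have no closed formula for $\rho(P)$ when $\Prank P>\lambda_p(p-1)$ and $P$ is neither large nor a $\lambda_p$-power. By \eqref{eq:rhozero}, such a formula would classify the $\lambda_p$-adjoint groups. This is the problem of describing the groups of units of finite local rings with residue field $\F_{p^{\lambda_p}}$, studied in \cite{DCDa}. The same problem enters $(\ast)$ when some $T_q$ is not small.
\item Theorem~\ref{thm:local} includes the rank $\lambda_p(p-1)$, but Proposition~\ref{prop:necessary} does not. If $\varepsilon\ge3$, only one $\rho(T_p)$ is non-zero, and $T_p$ has exactly this rank and is not admissible, then we show only that $r(T)$ is $\sigma(T_p)$ or $\sigma(T_p)+2^{\varepsilon-2}-1$.
\item Non-cyclic Sylow $2$-subgroups are treated only in Corollary~\ref{cor:noncyclic}.
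\end{enumerate}
\end{remark}

\end{document}
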